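# Dissipative expansion of the dilute Fermi gas at unitarity: Controlled treatment of the corona

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the expansion of a dilute unitary Fermi gas from a harmonic trap of arbitrary shape. Anisotropic fluid dynamics was introduced to describe the corona of the cloud, where Navier–Stokes theory fails, but its accuracy has only been tested numerically. We derive the viscous correction to the rms radii from the nonlinear Boltzmann equation. For small Knudsen number $\epsilon$ it consists of explicit terms of order $\epsilon R^3$ and $\epsilon R\ln R$, where $R^2\simeq2\ln(1/\epsilon)$. We prove that the remainder is $O(\epsilon R)$ at all times. For fluid solutions that stay bounded in the collisional region, we show that anisotropic fluid dynamics reproduces the first term but not the second, and we construct a rotationally invariant version that reproduces both. Near the ballistic limit the new equations also give the exact radii at first order in the collision rate.

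## I. Introduction

The expansion of a deformed cloud is a standard probe of the shear viscosity of the unitary Fermi gas [1,2]. Its interpretation is complicated by the corona. In the dilute limit $\eta\propto(mT)^{3/2}$ does not depend on density [3], so the volume integral of the Navier–Stokes stress diverges. The viscous correction therefore depends on where and how the stress is cut off.

Bluhm and Schäfer [4] addressed this problem by treating the diagonal components of the pressure as dynamical variables. Their anisotropic fluid dynamics reproduces the diagonal Navier–Stokes stresses for short relaxation times, and free streaming in the absence of collisions. For experimental parameters it agrees well with Boltzmann simulations [5,6], and it has been used to extract $\eta(n,T)$ [7].

Two questions remain. The first is whether the method gives the correct viscous correction for the cloud as a whole. This does not follow from the local Navier–Stokes limit, because the corona is present at every Knudsen number. For small oscillations, Kavoulakis, Pethick and Smith [8] imposed a cutoff at unit optical depth and found a factor $\ln^{3/2}(1/\epsilon)$. They expected this leading term to be exact, and left the argument of the logarithm to a kinetic boundary layer calculation. The second question, raised in [4], concerns the first collisional correction to free streaming.

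We answer both questions for the rms radii of an expanding cloud. We find that there are two cutoffs, which act on different components of the stress. They correspond to two structures known from atmospheric physics, the viscous layer [9] and the exobase [10].

Our proof uses the relative entropy method [11], with renormalization and relaxation estimates of the kind developed in [13]. For general compressible flows this method requires assumptions that control a cubic velocity moment, see for example [12]. That moment is absent from our entropy balance because the ideal flow has a uniform temperature. The new ingredient is a set of test functions that resolve the corona.

In Section II we introduce comoving variables. Section III states the kinetic result, which is proved in Sections IV and V. In Sections VI and VII we construct the improved fluid equations and determine the errors of the old and new schemes. Section VIII discusses limitations.

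## II. Ideal expansion and choice of units

Consider $N$ atoms in two equally populated spin states, with cross section $4\pi/q^2$ at relative momentum $q$. We use Boltzmann statistics and set $\hbar=k_B=1$. The initial temperature is $T_0$, the trap frequencies are $\omega_i$, their geometric mean is $\bar\omega$, and $T_F=(3N)^{1/3}\bar\omega$. We measure time in units of $1/\bar\omega$ and velocity in units of $\sqrt{T_0/m}$, and normalize $f$ to one. Then

$$
(\partial_t+v\cdot\nabla_x)f=\frac Q\epsilon,\qquad
Q=\int d^3v_*\frac{d\Omega}{4\pi}\frac{f'f_*'-ff_*}{|g|},\qquad
\epsilon=\frac{3}{8\pi}\frac{(T_0/T_F)^2}{(3N)^{1/3}}. \tag{1}
$$

Here $g=v-v_*$, and primes denote velocities after the collision. The trap shape is arbitrary but fixed. Constants $c,C>0$ may depend on it, but not on $\epsilon$ or on time.

The ideal flow is the scaling solution [15]

$$
\ddot b_i=\theta/b_i,\qquad \theta=(b_1b_2b_3)^{-2/3},\qquad b_i(0)=1/\omega_i,\quad \dot b_i(0)=0. \tag{2}
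$$

We introduce $y_i=x_i/b_i$, $w_i=(v_i-\dot b_iy_i)/\sqrt\theta$ and $ds=\theta\,dt$. The phase space Jacobian is one, and Eq. (1) becomes

$$
\mathcal Df=\frac Q\epsilon,\qquad
\mathcal D=\partial_s+\mathcal T-\sum_iS_iw_i\partial_{w_i},\qquad
\mathcal T=\sum_ik_i(w_i\partial_{y_i}-y_i\partial_{w_i}), \tag{3}
$$

with $k_i=1/(\sqrt\theta\,b_i)$ and $\theta S_i=\dot b_i/b_i-\frac13\sum_j\dot b_j/b_j$. We regard $k$ and $S$ as diagonal matrices. The ideal distribution, which is also the initial condition, is

$$
M=n_0(y)\mu(w),\qquad n_0=\frac{e^{-y^2/2}}{(2\pi)^{3/2}},\qquad \mu=\frac{e^{-w^2/2}}{(2\pi)^{3/2}}.
$$

For a symmetric traceless tensor $U$ we write $A_U=w\cdot Uw$. Then $\mathcal DM=A_SM$.

The entire expansion occupies a finite interval of $s$, on which all coefficients are bounded. To see this, note that Eq. (2) gives $|\dot b|^2+3\theta=3$ and $|b|^2=|b(0)|^2+3t^2$. Therefore

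$$
|b\times\dot b|^2+3\theta|b|^2=3|b(0)|^2 .
$$

It follows that $\int_0^\infty\theta\,dt<\infty$ and that $\sum_i k_i^{-2}=\theta|b|^2$ is bounded. Since $k_1k_2k_3=1$, the $k_i$ are also bounded, and so is $S_i-S_j=k_ik_j(\dot b_ib_j-\dot b_jb_i)$. Derivatives are bounded because $dk_i/ds=-S_ik_i$ and $dS/ds$ is the traceless part of $k^2-S^2$.

Define the phase space moments

$$
\int fy_i^2=1+\xi_i,\qquad \int fy_iw_i=Y_i,\qquad \int fw_i^2=1+\psi+\Pi_i,\qquad \sum_i\Pi_i=0.
$$

The mean square radii are $r_i^2=b_i^2(1+\xi_i)$. The conservation laws give the exact equations

$$
\frac{d\xi_i}{ds}=2k_iY_i,\qquad
\frac{dY_i}{ds}=k_i(\psi-\xi_i+\Pi_i)-S_iY_i,\qquad
\frac{d\psi}{ds}=-\frac23\sum_i(k_iY_i+S_i\Pi_i), \tag{4}
$$

with vanishing initial data. The radii are thus determined by the integrated stress $\Pi$.

We abbreviate $\iint=\int_0^sds'\int d^3y$. Combining Eq. (4) with the H-theorem, we find that the relative entropy $H=\int f\ln(f/M)$ obeys

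$$
H(s)+\iint D\le-\int_0^s\Pi:S\,ds', \tag{5}
$$

where $D\ge0$ is the local entropy production.

By a solution we mean a classical or renormalized solution with finite second moments that satisfies local mass and momentum conservation, global energy conservation, and the H-theorem as an inequality. We assume no pointwise bounds.

The proof also covers the global solutions constructed by DiPerna and Lions [16], which are limits of conservative approximations. The limiting matrix of second moments may exceed that of $f$ by a non-negative matrix. This matrix also bounds the defect measure in the momentum flux, cf. [17]. In that case we use the limiting moments in Eq. (4), and add half the trace of the excess, in the variables $(y,w)$, to $H$. Equation (5) still holds. Every additional term is bounded by $CH$, which the estimates below allow.

## III. Viscous correction from kinetic theory

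Let $\langle\cdot\rangle$ denote the average over $\mu$. The linearized collision operator is

$$
L\phi=-\int d^3w_*\frac{d\Omega}{4\pi}\frac{\mu_*}{|g|}\Delta\phi,\qquad
\Delta\phi=\phi'+\phi_*'-\phi-\phi_* .
$$

Let $\mathcal P$ project on the collision invariants $1,w_i,w^2$. The Chapman–Enskog function $\hat A_U$ and the viscosity $\hat\eta$ are defined by

$$
L\hat A_U=A_U,\qquad \mathcal P\hat A_U=0,\qquad \langle A_S\hat A_U\rangle=2\hat\eta\,S:U .
$$

In physical units $\eta=\hat\eta\,(mT)^{3/2}/8\pi$. The familiar value $15(mT)^{3/2}/(32\sqrt\pi)$ corresponds to the first Sonine approximation $\hat\eta_1=15\sqrt\pi/4$. We use the exact $\hat\eta$.

The collision time in units of the expansion time is of order

$$
\ell(y)=\frac{\epsilon}{n_0}=e^{(y^2-R^2)/2},\qquad R^2=-2\ln\big[(2\pi)^{3/2}\epsilon\big]. \tag{6}
$$

Fix a smooth non-increasing function $\chi$, equal to one on $[0,1]$ and zero on $[2,\infty)$. For $j=0,1,2$ we set $\chi_j=\chi(\ell R^j)$ and $\dot\chi_j=\ell\,d\chi_j/d\ell$.

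The normal to a surface of constant density is $e=ky/|ky|$. We decompose $U$ orthogonally into a part that shears these surfaces against each other and a remainder,

$$
a_U=Ue-(e\cdot Ue)e,\qquad U^\perp=e\otimes a_U+a_U\otimes e,\qquad U^\parallel=U-U^\perp,
$$

and define $\tilde U=\chi_1U^\parallel+\chi_2U^\perp$.

Our main result is the following. *For small $\epsilon$, every solution of Eq. (1) with initial value $M$ satisfies, at all times,*

$$
H\le C\epsilon R,\qquad
\Big|\int_0^s\Pi:U\,ds'+2\epsilon\hat\eta\iint S:\tilde U\Big|\le C\epsilon R, \tag{7}
$$

*for every diagonal traceless $U(s)$ with $|U|+|dU/ds|\le1$.*

This determines the radii. By Duhamel's formula for Eq. (4), $\xi_i(s)$ has the form $\int_0^s\Pi:U$, with $U$ bounded in $C^1$. Moreover $S:\tilde U=\tilde S:U$, and

$$
\int_0^\infty\chi_j\,|y|^2d|y|=\tfrac13R^3-jR\ln R+O(R).
$$

*Consequently, up to an error $O(\epsilon R)$ uniform in $0\le t<\infty$, $\xi_i$ is the solution of Eq. (4) with $\Pi$ replaced by*

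$$
\boxed{\;\Pi_i^{\rm eff}=-2\epsilon\hat\eta\left\{\frac{4\pi}3R^3S_i-R\ln R\int d\Omega\,\Big[S_i+2e_i^2\Big(S_i-\sum_jS_je_j^2\Big)\Big]\right\},\quad e=\frac{k\Omega}{|k\Omega|}.\;} \tag{8}
$$

The two cutoffs have a simple interpretation. The density scale height near the edge is $1/R$. At $\ell R^2\sim1$ momentum diffuses across a scale height in one expansion time. The outer layers then slip, which removes $S^\perp$. At $\ell R\sim1$ the mean free path reaches the scale height, and the remaining stress is cut off. For a nearly spherical trap the angular average of $S^\perp$ is $\frac25S$. The equivalent single cutoff is then $\ell\sim R^{-7/5}$, which lies inside the surface of unit optical depth, $\ell\sim R^{-1}$.

At first order, a viscosity $\eta=\alpha_nn$ gives $\Pi=-2\alpha_n(\bar\omega/T_0)S$. This has the same time dependence as the leading term in Eq. (8), in line with the numerical observation [4] that the two forms of $\eta$ are hard to distinguish. Matching them gives the trap averaged viscosity

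$$
\langle\alpha_n\rangle=\frac{\hat\eta}{2}\Big(\frac{T_0}{T_F}\Big)^3R^3\Big[1+O\Big(\frac{\ln R}{R^2}\Big)\Big]. \tag{9}
$$

The leading term is independent of the trap deformation and grows as $(\ln N)^{3/2}$.

## IV. Kinetic theory: Entropy estimates

Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to the measure $\mu\mu_*|g|^{-1}d^3w\,d^3w_*\,d\Omega/4\pi$, so that $\langle\phi_1L\phi_2\rangle=\frac14(\Delta\phi_1,\Delta\phi_2)$. We also define $|\phi|_\pm^2=\langle(1+|w|)^{\pm1}\phi^2\rangle$. Then

$$
\|\Delta\phi\|+\big\||g|^{-1/2}\Delta\phi\big\|\le C|\phi|_-,\qquad
\langle\phi L\phi\rangle\ge c\,|\phi-\mathcal P\phi|_-^2 . \tag{10}
$$

The first bound follows from $\int\mu_*|g|^{-j}d^3w_*\le C/(1+|w|)$ for $j=1,2$. The second is the known coercivity estimate for the kernel $|g|^{-1}$, Theorem 1.1 of [18].

We first show that, for all multi-indices $\alpha$ and all $j$,

$$
\big\langle(1+|w|)^j|\partial^\alpha\hat A_U|^2\big\rangle<\infty,\qquad |\hat A_U|\le C|U|e^{w^2/4}. \tag{11}
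$$

Let $\phi_J$ be the polynomial of degree at most $J$, with $\mathcal P\phi_J=0$, for which $L\phi_J-A_U$ is orthogonal to all polynomials of degree at most $J$. By Eq. (10), $|\phi_J|_-\le C$, and $\phi_J$ converges weakly to $\hat A_U$. Gaussian integration by parts gives

$$
\langle\partial^\alpha\phi_J\,\partial^\alpha(L\phi_J-A_U)\rangle=0,\qquad |\mathcal P\partial^\alpha\phi_J|_-\le C .
$$

Using $g$ as the integration variable in $L$, we see that $\partial^\alpha L-L\partial^\alpha$ consists of terms in which some derivatives act on $\mu_*$. These only multiply $\mu_*$ by a polynomial, so the corresponding bilinear forms are bounded in $|\cdot|_-$. Coercivity gives

$$
|\partial^\alpha\phi_J|_-\le C\Big(1+\sum_{\alpha'<\alpha}|\partial^{\alpha'}\phi_J|_-\Big).
$$

By induction all $|\partial^\alpha\hat A_U|_-$ are finite. The weights follow by iterating the integration by parts inequality $\langle(1+w^2)^{j+1}\phi^2\rangle\le C\langle(1+w^2)^j(\phi^2+|\nabla\phi|^2)\rangle$. The pointwise bound is the Sobolev inequality for $\sqrt\mu\,\hat A_U$.

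Next we define, at each $(s,y)$,

$$
G=\frac fM,\qquad \gamma=\sqrt G-1,\qquad h=\langle G\ln G-G+1\rangle,\qquad
p=\frac{\sqrt{G'G_*'}-\sqrt{GG_*}}{\ell}.
$$

Then $H=\int n_0h\,d^3y$ and $\langle\gamma^2\rangle\le h$. The inequality $(a-b)\ln(a/b)\ge4(\sqrt a-\sqrt b)^2$ gives $D\ge\epsilon\|p\|^2$. Convex duality gives

$$
\langle(G-1)\phi\rangle\le h+\langle e^\phi-1-\phi\rangle. \tag{12}
$$

Since $\ell p=\Delta\gamma+\gamma'\gamma_*'-\gamma\gamma_*$, the collision symmetries and Eq. (10) imply

$$
\langle\gamma L\phi\rangle=\tfrac\ell4(p,\Delta\phi)+\tfrac12(\gamma\gamma_*,\Delta\phi)
=\tfrac\ell4(p,\Delta\phi)+O(h|\phi|_-). \tag{13}
$$

Taking $\phi=\gamma-\mathcal P\gamma$ we obtain

$$
|\gamma-\mathcal P\gamma|_-\le C(\ell\|p\|+h). \tag{14}
$$

We also need a bound on large velocities,

$$
\langle(1+w^2)\gamma^2\rangle\le Ch+C\min\{1,(\ell\|p\|)^{4/3}\}. \tag{15}
$$

The bound $C(1+h)$ follows from $\gamma^2\le G+1$ and Eq. (12), so we may assume $0<h\le1$. Split the integral at $|w|=K=h^{-1/12}$. By Eq. (12) with $\phi=\frac14(1+w^2)\mathbf 1_{|w|>K}$, the outer part is at most $C(h+e^{-K^2/8})\le Ch$. The inner part is at most $Ch+CK^3|\gamma-\mathcal P\gamma|_-^2$. We bound one factor of the norm by $C\sqrt h$ and the other by Eq. (14). The result is $Ch+Ch^{1/4}\ell\|p\|$, and Young's inequality gives Eq. (15).

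To organize the errors we introduce

$$
p_0=-\tfrac12\Delta\hat A_{\tilde S},\qquad W(s)=H(s)+\epsilon\iint\|p-p_0\|^2 .
$$

We call a quantity $X(s)$ *negligible*, and write $X\approx0$, if for every $\delta>0$, all sufficiently small $\epsilon$ and all $s$,

$$
|X(s)|\le\delta W(s)+C_\delta\Big(\epsilon R+\int_0^sH\,ds'\Big). \tag{16}
$$

The symbol $\sigma$ denotes any *shell function*, meaning that $0\le\sigma\le C$ and $\int\sigma\,d^3y\le CR$. By Eq. (6), examples are $\min\{\ell R^j,(\ell R^j)^{-1}\}^a$ for $a>0$, and $(\ln\ell)^{-2}$ restricted to $\ell R\le2$. Because $\|p_0\|\le C$, the integral $\epsilon\iint\sigma(1+\|p\|)^a$ is negligible for $a<2$. It is also negligible for $a=2$ if $\sup\sigma\to0$ as $\epsilon\to0$.

Finally we introduce a renormalized fluctuation and its moments,

$$
\beta=2\ln\frac{1+G}2,\qquad [F]=\iint n_0\langle\beta F\rangle .
$$

As a function of $\gamma\in\mathbb R$, $\beta$ has Lipschitz constant 2, and $|\beta-2\gamma|\le C\gamma^2$. We will use five rules.

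**(a)** *If $\langle F^2\rangle\le\ell\sigma$, then $[F]\approx0$.* This is the Cauchy–Schwarz inequality, with $n_0\ell=\epsilon$.

**(b)** *If $\mathcal PF=0$ and $|F|_+\le\sigma$, then $[F]\approx0$.* We may replace $\beta$ by $\beta-2\mathcal P\gamma$, whose modulus is at most $2|\gamma-\mathcal P\gamma|+C(\mathcal P\gamma)^2$. Equation (14) then gives $n_0|\langle\beta F\rangle|\le C\sigma(\epsilon\|p\|+n_0h)$.

**(c)** *If $|F|\le C(1+w^2)$, replacing $\beta$ by $2\gamma$ or by $G-1$ changes $[F]$ negligibly.* By Eq. (15), the error density is at most $Cn_0h$ plus $C\epsilon\ell^{1/3}\|p\|^{4/3}$ for $\ell\le1$, or plus $C\epsilon/\ell$ for $\ell>1$.

**(d)** *Let $\varphi$ be affine in $w$ with bounded coefficients. If $\langle\varphi^2\rangle\le\ell\sigma$ and $|\mathcal D\varphi|\le C(1+w^2)$, then $[\mathcal D\varphi]\approx0$.* Both $f$ and $M$ conserve mass and momentum, so (c) gives $[\mathcal D\varphi]\approx\int(f-M)\varphi$, evaluated at time $s$. By Eq. (12) with $\phi=\pm\varphi/\delta$, this is bounded by $\delta H+C_\delta\epsilon R$.

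**(e)** *Let $\Phi$ be $C^1$, with compact support in $w$ and support in $\ell\le2$. If $|\Phi|\le\sqrt\ell\,\sigma$ with $\sup\sigma\to0$, then*

$$
[\mathcal D\Phi]\approx\iint n_0\Big\{\langle A_S\Phi\rangle+\tfrac12(p,\Delta\Phi)\Big\}. \tag{17}
$$

To prove (e), put $\beta_G=2/(1+G)$. Equation (3) gives $\mathcal D(M\beta)=\beta_GQ/\epsilon+(\beta-G\beta_G)A_SM$. We test this with $\Phi$ and use $G'G_*'-GG_*=\ell^2p^2+2\ell p\sqrt{GG_*}$:

$$
\int d^3y\,n_0\langle\beta\Phi\rangle=[\mathcal D\Phi]+\iint\Big\{n_0\langle(\beta-G\beta_G)A_S\Phi\rangle+\epsilon(p^2,\beta_G\Phi)+2n_0\big(p,\beta_G\sqrt{GG_*}\,\Phi\big)\Big\}.
$$

The left side is bounded by $\delta H+C_\delta\epsilon R$, and the $p^2$ term by $C\epsilon\sigma\|p\|^2$. In the other two terms we use

$$
|\beta-G\beta_G+1|\le C|\gamma|,\qquad |\beta_G\sqrt{GG_*}-1|\le|\gamma|+|\gamma_*| .
$$

Replacing the two factors by $-1$ and $1$ costs at most $Cn_0h+C\epsilon\sigma^2(1+\|p\|^2)$. Equation (17) follows from $(p,\Phi)=-\frac14(p,\Delta\Phi)$.

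## V. Kinetic theory: Core and corona

By (c), $\int_0^s\Pi:U\approx[A_U]$. We split

$$
U=\tilde U+(\chi_1-\chi_2)U^\perp+(\chi_0-\chi_1)U+(1-\chi_0)U \tag{18}
$$

and show that only the first term contributes. The last term is negligible by (a).

For the first term we use the test function

$$
\Phi=\ell\,\hat A_{\tilde U}\;\nu(\ell)\,\chi\big(2w^2/|\ln\ell|\big).
$$

By rotational invariance, the scalar $\nu(\ell)$ can be chosen so that $\langle w_iw_j\Phi\rangle=2\hat\eta\ell\,\tilde U_{ij}$ exactly. Equation (11) shows that $\nu-1=O((\ln\ell)^{-2})$, that $\ell\,d\nu/d\ell$ is bounded, and that

$$
|\Phi|\le C\ell^{3/4},\qquad |\Phi/\ell-\hat A_{\tilde U}|_-\le C(\ln\ell)^{-2}.
$$

The support lies in $\ell R\le2$, so (e) applies.

We claim that $[\mathcal D\Phi]\approx0$. The part $(\mathcal D-\mathcal T)\Phi$ has norm $O(\ell)$ and falls under (a). The part $(1-\mathcal P)\mathcal T\Phi$ has norm $O(\ell R)$ and falls under (b). Since $\mathcal T\Phi$ is odd in $w$ and $(\partial_{y_i}-y_i)\ell=0$, the remaining part is

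$$
\begin{aligned}
\mathcal P\mathcal T\Phi&=2\hat\eta\ell\sum_{ij}k_i(\partial_{y_i}\tilde U_{ij})w_j\\
&=2\hat\eta\ell|ky|\big\{\dot\chi_2\,a_U\cdot w+\dot\chi_1(e\cdot Ue)\,e\cdot w\big\}+O(\ell|w|/R).
\end{aligned} \tag{19}
$$

The last term falls under (a). So does the $\dot\chi_2$ term, because $\ell R^2\le2$ on its support. For the $\dot\chi_1$ term we introduce

$$
\varphi=2\hat\eta\,(e\cdot Ue)\int_0^\ell\dot\chi_1\,d\ell',
$$

which is $O(1/R)$ and supported in $\ell R\ge1$. As $\mathcal T\ell=\ell|ky|\,e\cdot w$, the $\dot\chi_1$ term equals $\mathcal D\varphi+O((1+|w|)/R)$ on this support. It is negligible by (d) and (a), which proves the claim.

Equation (17), followed by (c) and Eq. (13) with $\phi=\hat A_{\tilde U}$, now gives

$$
-2\epsilon\hat\eta\iint S:\tilde U\;\approx\;\frac\epsilon2\iint(p,\Delta\hat A_{\tilde U})\;\approx\;[A_{\tilde U}]. \tag{20}
$$

The second term in Eq. (18) is removed by conservation of tangential momentum. Take

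$$
\varphi=\frac{2\Gamma\,a_U\cdot w}{|ky|},\qquad \Gamma=\int_0^\ell(\chi_1-\chi_2)\frac{d\ell'}{\ell'} .
$$

The function $\Gamma$ vanishes for $\ell R^2\le1$, and otherwise $0\le\Gamma\le\min\{\ln R,\ln(\ell R^2)\}$. Hence $\Gamma^2/R^2\le\ell\sigma$. The force term $ky\cdot\nabla_w\varphi$ vanishes because $a_U\cdot e=0$. Therefore

$$
\mathcal D\varphi=(\chi_1-\chi_2)A_{U^\perp}+O\big(\Gamma(1+w^2)/R\big), \tag{21}
$$

and (d) and (a) give $[(\chi_1-\chi_2)A_{U^\perp}]\approx0$.

For the third term, write $w=w_ee+w_\parallel$ and define

$$
\Psi=\tfrac13(e\cdot Ue)w_e^3+(w_e^2-1)\,a_U\cdot w+w_e\,(w_\parallel\cdot Uw_\parallel).
$$

This is a Hermite polynomial of degree three, with $e\cdot\nabla_w\Psi=A_U$. It follows that $w_e\Psi$ is the sum of $A_U$ and a Hermite polynomial of degree four, so $\mathcal P(w_e\Psi)=0$. Take

$$
\Phi=(\chi_0-\chi_1)\,\frac{\Psi}{|ky|}\,\chi\big(|w|/R^{1/12}\big).
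$$

On its support $|\Phi|\le CR^{-3/4}=C\sqrt\ell\,R^{-1/4}(\ell R)^{-1/2}$, so (e) applies. The integrand on the right of Eq. (17) is bounded by $C\epsilon(1+\|p\|)/(\ell R)$, and hence $[\mathcal D\Phi]\approx0$. Direct differentiation gives

$$
\mathcal D\Phi=-(\chi_0-\chi_1)A_U+(\dot\chi_0-\dot\chi_1)\,w_e\Psi+F,
$$

where $F$ is supported in $\ell R\ge1$ and $\langle F^2\rangle\le C/R^2$. Rules (b) and (a) remove the last two terms. Thus $[(\chi_0-\chi_1)A_U]\approx0$.

Adding the four contributions we find

$$
\int_0^s\Pi:U\,ds'\approx-2\epsilon\hat\eta\iint S:\tilde U. \tag{22}
$$

It remains to bound $W$. Put $I=2\epsilon\hat\eta\iint S:\tilde S$. Equations (22) and (20) with $U=S$ give

$$
-\int_0^s\Pi:S\,ds'\approx I,\qquad \epsilon\iint(p,p_0)\approx I .
$$

Also $\epsilon\iint\|p_0\|^2=2\epsilon\hat\eta\iint|\tilde S|^2\approx I$, because $S:\tilde S-|\tilde S|^2$ is a shell function. Expanding the square in $W$ and using Eq. (5),

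$$
W\le-\int_0^s\Pi:S\,ds'-2\epsilon\iint(p,p_0)+\epsilon\iint\|p_0\|^2\approx I-2I+I=0. \tag{23}
$$

We take $\delta=1/2$ in Eq. (16). Gronwall's inequality on the finite $s$ interval gives $W\le C\epsilon R$. Every negligible quantity is therefore $O(\epsilon R)$, which proves Eq. (7).

## VI. Anisotropic fluid dynamics: Improved equations and results

We now consider fluid theories in which $f$ is a Gaussian with density $n$, velocity $u$ and temperature tensor $\Theta$. We set $T=\frac13\mathrm{tr}\,\Theta$ and $D_0=\partial_t+u\cdot\nabla$. The equations are

$$
\begin{gathered}
D_0n=-n\nabla\cdot u,\qquad nD_0u_i=-\nabla_j(n\Theta_{ij}),\\
D_0\Theta_{ij}+\Theta_{il}\nabla_lu_j+\Theta_{jl}\nabla_lu_i=\frac n\epsilon\mathcal K_{ij}(\Theta)-\kappa T(\Theta_{ij}-T\delta_{ij}).
\end{gathered} \tag{24}
$$

The *cartesian* theory of [4] takes $\Theta$ diagonal and keeps only the equations with $i=j$. It has $\kappa=0$ and $\mathcal K=-(\Theta-T)/(\hat\eta\sqrt T)$.

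The *improved* theory keeps the full tensor and uses

$$
\mathcal K=z\,\mathcal C,\qquad
\mathcal C_{ij}(\Theta)=-\frac14\,\mathbb E\,\frac{g_ig_j-\frac13g^2\delta_{ij}}{|g|}, \tag{25}
$$

where $g$ is a centered Gaussian vector with covariance $2\Theta$. Averaging over scattering angles shows that $n^2\mathcal C_{ij}=\int Q\,v_iv_j\,d^3v$ for Gaussian $f$. Near isotropy, $\mathcal C\simeq-(\Theta-T)/(\hat\eta_1\sqrt T)$. The two numbers $z$ and $\kappa$ are fixed by the Knudsen number of the cloud:

$$
(z,\kappa)=(\hat\eta_1/\hat\eta,\;\kappa_0R)\ \text{ for small }\epsilon,\qquad (z,\kappa)=(1,0)\ \text{ for large }\epsilon. \tag{26}
$$

Here $\kappa_0$ is any positive constant, and any interpolation between the two regimes may be used.

For $(z,\kappa)=(1,0)$ this is Levermore's Gaussian closure [14]. The new element is the rate $\kappa T$. It represents the fact that an atom leaving the exobase is overtaken by the accelerating cloud after a time of order $1/R$. It preserves rotational invariance, the conservation laws and the H-theorem.

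Our statements for small $\epsilon$ concern entropy solutions of the conservative form of Eq. (24), with finite second moments. We assume that, in comoving variables,

$$
n/n_0+T+|u|\le C\qquad\text{where }\ell R\le2. \tag{27}
$$

No assumption is made outside this collisional region. Under Eq. (27) we show in Section VII that

$$
\sup_{t,i}\big|\xi_i^{\rm improved}-\xi_i^{\rm Boltzmann}\big|\le C\epsilon R, \tag{28}
$$

whereas, for every non-spherical trap,

$$
c\,\epsilon R\ln R\le\sup_{t,i}\big|\xi_i^{\rm cartesian}-\xi_i^{\rm Boltzmann}\big|\le C\epsilon R\ln R. \tag{29}
$$

The cartesian theory therefore gives the leading term of Eq. (8) but misses the second. The improved theory gives both.

In the opposite limit we compare the expansions in powers of $1/\epsilon$. All three theories satisfy $d^3r_i^2/dt^3=2\,d(\int fv_i^2)/dt$. At zeroth order they share the free streaming Gaussian, which has $\Theta_{ii}=(1+\omega_i^2t^2)^{-1}$ and $\int n^2d^3x=(4\pi)^{-3/2}\sqrt{\det\Theta}$. The first order term of the Boltzmann equation is therefore

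$$
\frac{d^3r_i^2}{dt^3}=\frac{2\sqrt{\det\Theta}}{(4\pi)^{3/2}\epsilon}\;\mathcal C_{ii}(\Theta). \tag{30}
$$

The improved theory gives exactly this expression. The cartesian theory replaces $\mathcal C$ by its relaxation time form, and the two differ. For an elongated trap at $\omega_\perp^{-1}\ll t\ll\omega_z^{-1}$ we have $\Theta\simeq\mathrm{diag}(0,0,3T)$ and $\mathcal C_{zz}\simeq-\sqrt{T/3\pi}$. The relaxation time value is $-2\sqrt T/\hat\eta$. Their ratio is at least $15/(8\sqrt3)\simeq1.08$, since $\hat\eta\ge\hat\eta_1$.

## VII. Anisotropic fluid dynamics: Error estimates

The source term in Eq. (24) keeps its form in comoving variables, which we use from now on. Equations (4) and (5) hold in both fluid theories. With $\Sigma=n(\Theta-T)$, the entropy production is $D=D_c+D_\kappa$, where

$$
D_c=\frac{n^2}{2\epsilon}\mathrm{tr}(\Theta^{-1}\mathcal K)\ge0,\qquad
D_\kappa=\frac{\kappa nT}2\big(T\,\mathrm{tr}\,\Theta^{-1}-3\big)\ge\frac{\kappa|\Sigma|^2}{6nT}.
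$$

The relative entropy density is

$$
n_0h=n\ln\frac n{n_0}-n+n_0+\frac n2\big(u^2+\mathrm{tr}\,\Theta-3-\ln\det\Theta\big).
$$

For small $h$, it follows that $h$ is comparable to the squared distance of $(n/n_0,u,\Theta)$ from $(1,0,1)$. For all $h$ we have $nT\le Cn_0(1+h)$ and $\int fA_U\,d^3w=\Sigma:U+O(n_0h)$.

We now redefine

$$
p=\sqrt{D_c/\epsilon}\;\frac{\Sigma}{|\Sigma|},\qquad p_0=-\sqrt{2\hat\eta}\,\tilde S,\qquad [F]=\iint n_0\langle(G-1)F\rangle,
$$

with $p=0$ where $\Sigma=0$, and we add $\iint D_\kappa$ to $W$. By Eq. (12), rule (d) still holds, and rule (a) holds for quadratic polynomials with bounded coefficients.

The analog of Eq. (13) is

$$
\big|\Sigma-\epsilon\sqrt{2\hat\eta}\,p\big|\le Cn_0h+C\epsilon\ell^{1/3}|p|^{4/3}. \tag{31}
$$

For small $h$ this follows from $\mathcal K=-(\Theta-T)/\hat\eta+O(|\Theta-T||\Theta-1|)$. Otherwise we use $n_0+|\Sigma|\le Cn_0h$ and $\ell|p|\le1+(\ell|p|)^{4/3}$. The right side of Eq. (31) is negligible on $\ell\le2$.

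We first treat the improved theory. Testing the moment equations with $\Phi=\hat\eta\ell A_{\tilde U}$ gives

$$
\int(f-M)\Phi=[\mathcal D\Phi]+\iint\Big\{-2\epsilon\hat\eta S+\frac{\hat\eta n^2}{n_0}\mathcal K-\hat\eta\ell\kappa T\Sigma\Big\}:\tilde U . \tag{32}
$$

The left side is negligible by Eq. (12), and the $\kappa$ term is negligible by Eqs. (27) and (31).

The proof that $[\mathcal D\Phi]\approx0$ is the same as in Section V, except for the use of rule (b). Here $(1-\mathcal P)\mathcal T\Phi$ is a third order Hermite polynomial with bounded coefficients. Its Gaussian moment is a combination of $nu_iu_ju_l$ and $nu_i(\Theta-1)_{jl}$. These vanish to second order at equilibrium and are bounded by $Cn_0$ under Eq. (27), so they are $O(n_0h)$. The same argument gives $\hat\eta n^2\mathcal K/n_0=-\Sigma+O(n_0h)$. We obtain the counterpart of Eq. (20),

$$
-2\epsilon\hat\eta\iint S:\tilde U\;\approx\;\epsilon\sqrt{2\hat\eta}\iint p:\tilde U\;\approx\;[A_{\tilde U}]. \tag{33}
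$$

The argument based on Eq. (21) uses only momentum conservation and is unchanged. In the region $\ell R\ge1$ we have

$$
|\Sigma|\le\delta D_\kappa+C_\delta\frac{nT}\kappa\le\delta D_\kappa+C_\delta\Big(n_0h+\frac\epsilon{\ell R}\Big),
$$

so that $[(1-\chi_1)A_U]\approx0$. Equations (22) and (23) follow as before. The improved theory thus satisfies Eq. (7), which proves Eq. (28).

In the cartesian theory we use $\tilde U=\chi_2U$, and likewise for $\tilde S$. This tensor is diagonal, so Eq. (32) is available. Now $\mathcal P\mathcal T\Phi$ contains only a $\dot\chi_2$ term, and Eq. (33) holds again. The term $(1-\chi_0)A_U$ is negligible by (a). It remains to estimate $(\chi_0-\chi_2)A_U$.

Fix $\vartheta>0$. Choose a smooth function $0\le\upsilon\le1$ of the direction of $y$ that vanishes near the coordinate planes, with $\int(1-\upsilon)\,d\Omega\le\vartheta$. Define

$$
\varphi=\upsilon\,\Gamma\sum_j\frac{U_jw_j}{k_jy_j},\qquad \Gamma=\int_0^\ell(\chi_0-\chi_2)\frac{d\ell'}{\ell'} .
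$$

The force term vanishes because $\mathrm{tr}\,U=0$, and

$$
\mathcal D\varphi=\upsilon(\chi_0-\chi_2)\Big(A_U+\sum_{i\ne j}\frac{k_iy_i}{k_jy_j}U_jw_iw_j\Big)+O_\vartheta\big(\Gamma(1+w^2)/R\big).
$$

Since $\Theta$ is diagonal, the off-diagonal moments are $nu_iu_j=O(n_0h)$. Rules (d) and (a) give $[\upsilon(\chi_0-\chi_2)A_U]\approx0$. Without off-diagonal stresses, slip can remove every component of the stress, and this is the origin of the error.

The excluded directions have weighted volume at most $C\vartheta R\ln R$. There we use Eq. (31) and Young's inequality. Set

$$
\Lambda=\epsilon R\ln R,\qquad E_U=\int_0^s\Pi:U\,ds'+2\epsilon\hat\eta\iint\chi_2\,S:U .
$$

We obtain

$$
|E_U|\le\tfrac13W+C_1\vartheta\Lambda\int_0^s|U|^2ds'+C_\vartheta\Big(\epsilon R+\int_0^sH\,ds'\Big), \tag{34}
$$

with $C_1$ independent of $\vartheta$. The calculation in Eq. (23) now bounds $W$ by $-E_S$ plus a negligible term. After enlarging $C_\vartheta$, Gronwall's inequality gives

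$$
\max\{W,|E_S|\}\le2e^{2C_\vartheta s}\Big(C_1\vartheta\Lambda\int_0^s|S|^2ds'+C_\vartheta\epsilon R\Big). \tag{35}
$$

For any fixed $\vartheta$, Eqs. (34) and (35) give $E_U=O(\Lambda)$. This proves the upper bound in Eq. (29).

For the lower bound, we evaluate $E_S$ with $\Pi^{\rm eff}$ in place of $\Pi$:

$$
E_S^{\rm eff}=-2\hat\eta\Lambda\int_0^sds'\int d\Omega\,|S^\parallel|^2+O(\epsilon R)\le-c_1\Lambda\int_0^s|S|^2ds'+C\epsilon R .
$$

Here $c_1>0$ because $|S^\parallel|^2\ge(e\cdot Se)^2$. Choose $\vartheta=c_1/(8C_1)$, and then $s_1>0$ so small that $e^{2C_\vartheta s_1}\le2$. For $s\le s_1$,

$$
\int_0^sS:(\Pi^{\rm cartesian}-\Pi^{\rm eff})\,ds'\ge\frac{c_1}2\Lambda\int_0^s|S|^2ds'-C\epsilon R .
$$

For a non-spherical trap $dS/ds\ne0$ at $s=0$. Multiplying by $s_1-s$ and integrating, we find for small $\epsilon$

$$
\int_0^{s_1}(s_1-s)^2\,S:(\Pi^{\rm cartesian}-\Pi^{\rm eff})\,ds\ge c\Lambda. \tag{36}
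$$

By Eq. (4), $S:\Pi=\sum_iS_i[\xi_i+(dY_i/ds+S_iY_i)/k_i]$, with $Y_i=(2k_i)^{-1}d\xi_i/ds$. Two integrations by parts, whose boundary terms vanish, bound the left side of Eq. (36) by $C\sup|\xi^{\rm cartesian}-\xi^{\rm eff}|$. Since $\xi^{\rm eff}=\xi^{\rm Boltzmann}+O(\epsilon R)$, the lower bound in Eq. (29) follows.

## VIII. Conclusions and outlook

We have derived the first two terms of the viscous correction to the expansion from the nonlinear Boltzmann equation, with an error bound that holds for all times. This result fixes the error of anisotropic fluid dynamics, and it leads to equations that are more accurate at both ends of the crossover. Several problems remain.

- **Present experiments:** Our results are asymptotic, and we have not computed the constants in the error bounds. For $N=2\cdot10^5$ and $T_0=T_F$ one has only $R\simeq2.8$, so Eq. (9) should not be used quantitatively there. The analysis also does not fix $\kappa_0$ or the interpolation in Eq. (26). We claim no gain over [4,5] at intermediate Knudsen number.

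- **Fluid solutions:** The kinetic result (7) needs no a priori bounds. Equations (28) and (29) assume an entropy solution obeying Eq. (27), and we have not proved that one exists. Equation (30) compares perturbative coefficients and does not include a remainder estimate.

- **Other observables:** Experiments often quote radii from Gaussian fits. These are known to differ from rms radii [5,6], and Eq. (8) does not apply to them.

- **Lower temperatures:** Pauli blocking, interaction effects in the equation of state, and superfluidity lie outside Eq. (1). They are needed to extend the error bounds to the regime studied in [7].
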